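\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1. }}{\hspace*{\fill}\rule{2mm}{3mm}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wind}{\operatorname{wind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the spectra of stretch-and-fold maps under composition with permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
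Let $f(x)=mx \bmod 1$, and let $\sigma$ permute $N>m$ equal subintervals of the unit interval. For coprime $m$ and $N$, Byott, Holland and Zhang determined the worst mixing rate of $\sigma\circ f$, and conjectured that the second largest eigenvalues of the transfer operator lie in an explicit polygon. We show that the conjecture fails when $m=N-1\geq 3$, and that it holds for all but finitely many of the other coprime pairs. We in fact prove a stronger statement, which needs no coprimality. Write $m/N=h/n$ in lowest terms. If $2\leq h\leq n-2$ and $n$ exceeds an absolute constant, then the whole spectrum, apart from $1$, lies in the union of a regular $n$-gon and a real segment. No smaller closed set depending only on $h/n$ has this property. The proof rests on an exact description of the eigenvalues of the product of a circulant averaging matrix with an arbitrary doubly stochastic matrix.
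\end{abstract}

\section{Introduction}

The long-term statistical behaviour of a piecewise expanding interval map is encoded in the spectrum of its transfer operator on functions of bounded variation \cite{Baladi,Keller}. The largest modulus of a spectral point other than $1$ is the {\em mixing rate}. The arguments of the eigenvalues carry further information, since they are the frequencies at which correlations oscillate as they decay. Both are hard to control over a large family of maps.

One such family was introduced by Byott, Holland and Zhang \cite{BHZ}. It consists of the $N!$ maps $\sigma\circ f$, where $f(x)=mx\bmod 1$ and $\sigma$ rearranges $N$ intervals of equal length. Their main theorem on mixing rates says that, when $\gcd(m,N)=1$, the smallest disc about $0$ containing all the nontrivial spectra has radius $\sin(m\pi/N)/(m\sin(\pi/N))$. Byott, Lin and Zhang \cite{BLZ} found the radius for an arbitrary greatest common divisor. Bordenave, Qiu and Zhang \cite{BQZ} showed that a random $\sigma$ has mixing rate at most $m^{-1/2}+o(1)$ with high probability. For statements about every $\sigma$, the disc appears to have remained the best known bound, although it was conjectured in \cite{BHZ} that an inscribed polygon would suffice.

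In this paper we replace the disc by the optimal region (Theorem \ref{main}). This region depends only on the fraction $m/N=h/n$. It is a regular $n$-gon together with a real segment, and for odd $n$ it is strictly smaller than the conjectured polygon. The result holds uniformly for $2\leq h\leq n-2$, once $n$ exceeds an absolute constant $n_0$. It establishes the conjecture for all coprime $m$, $N$ with $2\leq m\leq N-2$ and $N\geq n_0$. We also show that the conjecture is false for $m=N-1\geq3$. We expect that one can take $n_0=5$, but we have not proved this. Thus finitely many fractions $h/n$ remain open, and for these we obtain only the part of the conjecture which concerns eigenvalues of extremal modulus.

The underlying question is about eigenvalues of $DK$, where $K$ averages $h$ cyclically consecutive coordinates and $D$ is doubly stochastic. For $h=1$ it is the problem of Perfect and Mirsky \cite{PM}; see \cite{MR} for a counterexample to their conjecture and \cite{VG} for recent work. Theorem \ref{matrix} solves the corresponding problem for $2\leq h\leq n-2$ and large $n$.

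We regard an eigenvector as a closed polygon in the plane. If the eigenvalue lies beyond an edge of the $n$-gon, the polygon must nearly match a rotated copy of its own average. Multiplying all the coordinates together shows that the angular errors in such a matching add up to about $\pi$, and we prove that this costs too much. For $h\geq 3$, Fourier estimates keep the polygon away from the origin. For $h=2$ they do not, and we need two inequalities of isoperimetric type for closed curves. We take the norm bound on eigenvalues from \cite{BHZ}, and our treatment of common factors refines that of \cite{BLZ}. The device of adding arguments of eigenvector coordinates goes back to Dmitriev and Dynkin \cite{DD}; see \cite{KOI} for a recent use of winding numbers to localise eigenvalues of Markov generators.

The results are stated in \S\ref{background} and translated into linear algebra in \S\ref{reduction}. We treat $h\geq3$ in \S\ref{angles} and $h=2$ in \S\ref{doubling}. The examples in \S\ref{examples} show what happens when the hypotheses are relaxed.

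\section{Background and statement of results}\label{background}

\subsection{Mixing rates and the polygon conjecture}

Fix $N>m\geq2$, and put $I_j=[j/N,(j+1)/N)$ for $0\leq j<N$. A permutation $\sigma\in S_N$ acts on $[0,1)$ by translating $I_j$ onto $I_{\sigma(j)}$. With $f(x)=mx\bmod1$, the transfer operator of $\sigma\circ f$ is
$$ (\LL_\sigma\phi)(x)=\frac1m\sum_{\sigma(f(y))=x}\phi(y). $$
We always take its spectrum on the space $BV$ of functions of bounded variation, where the essential spectral radius is $1/m$. The mixing rate is
$$\tau_\sigma=\sup\{|\lambda|:\lambda\in\Spec(\LL_\sigma)\setminus\{1\}\},$$
and $\Lambda_\sigma$ denotes the set of spectral points of modulus $\tau_\sigma$. Throughout, we write
$$ d=\gcd(m,N),\qquad m=dh,\qquad N=dn,\qquad \tau=\frac{\sin(h\pi/n)}{h\sin(\pi/n)}. $$
For $h\geq 2$ we have $\max_\sigma\tau_\sigma=\tau$. This is \cite[Theorem 2]{BHZ} when $d=1$, and \cite[Theorem 4]{BLZ} in general. The following was proposed in \cite[\S2.4]{BHZ}.

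\begin{conjecture}\label{conj}
If $d=1$, then every $\Lambda_\sigma$ lies in the convex hull of the points
\begin{equation}\label{points}
 (-1)^{h-1}e^{2\pi ij/n}\tau\quad(0\leq j<n),\qquad (-1)^h\tau .
\end{equation}
In particular, no other point of any $\Lambda_\sigma$ has modulus $\tau$.
\end{conjecture}

\subsection{The main results on the location of the spectrum}

Let $\Pi_n$ be the convex hull of the $n$th roots of unity, and define
$$ \RR(h,n)=(-1)^{h-1}\tau\,\Pi_n\ \cup\ [-\tau,\tau]. $$
The convex hull of $\RR(h,n)$ is that of the points \eqref{points}.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that the following hold whenever $n\geq n_0$ and $2\leq h\leq n-2$.
\begin{enumerate}
\item[(i)] For every $\sigma\in S_N$, we have $\Spec(\LL_\sigma)\setminus\{1\}\subseteq\RR(h,n)$.
\item[(ii)] Each of the points \eqref{points} is an eigenvalue of some $\LL_\sigma$. If $d\to\infty$ with $h$ and $n$ fixed, then $\bigcup_\sigma\Spec(\LL_\sigma)\setminus\{1\}$ converges to $\RR(h,n)$ in the Hausdorff metric.
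\end{enumerate}
In particular, Conjecture \ref{conj} is true for $N\geq n_0$ and $2\leq m\leq N-2$.
\end{theorem}

We deduce this from a result on matrices. Index the coordinates of $\C^n$ by $\Z/n\Z$, and let $V_0$ be the subspace of vectors with sum zero. Put
$$ (Sv)_j=v_{j+1},\qquad K=K_h=h^{-1}(I+S+\cdots+S^{h-1}). $$

\begin{theorem}\label{matrix}
Let $\gcd(h,n)=1$, with $n\geq n_0$ and $2\leq h\leq n-2$. As $D$ ranges over the $n\times n$ doubly stochastic matrices, the eigenvalues of $DK$ on $V_0$ fill out precisely the set $\RR(h,n)$.
\end{theorem}

For $3\leq h\leq n-3$ our proof is effective, although we do not compute the constant. For $h=2$ and $h=n-2$ it uses compactness.

\subsection{The coprime case}

When $d=1$ we can say more. The first two parts of the next result have no restriction on the size of $N$. The third shows that large non-real eigenvalues gather near the vertices of the polygon.

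\begin{theorem}\label{coprime}
Suppose that $\gcd(m,N)=1$.
\begin{enumerate}
\item[(i)] If $2\leq m\leq N-2$, then the points \eqref{points} are the only points of modulus $\tau$ in $\bigcup_\sigma\Spec(\LL_\sigma)$.
\item[(ii)] If $m=N-1\geq3$, then both assertions of Conjecture \ref{conj} are false.
\item[(iii)] If $3\leq m\leq N-3$ and $N\geq n_0$, then every non-real $\lambda\in\Spec(\LL_\sigma)$ with $|\lambda|\geq\tau\cos(\pi/N)$ lies within $C(\tau-|\lambda|)$ of a vertex of $(-1)^{m-1}\tau\Pi_N$. Here $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\section{Reduction to doubly stochastic matrices}\label{reduction}

From now on, $a=\pi/n$ and $\omega=e^{2ia}$. We write $\E v$ for the mean of the coordinates of $v\in\C^n$, multiply vectors coordinatewise, and use the inner product $\langle u,v\rangle=\E(u\bar v)$. The vectors $e_k=(\omega^{kj})_j$, for $-n/2<k\leq n/2$, are an orthonormal basis of eigenvectors of $K$. The eigenvalue on $e_1$ is $\xi=e^{i(h-1)a}\tau$. Since $h$ and $n$ are coprime,
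$$ \xi\,\Pi_n=(-1)^{h-1}\tau\,\Pi_n . $$
This polygon is symmetric about the real axis.

\subsection{The matrix attached to a permutation}

For $\sigma\in S_N$, define the $n\times n$ matrix $D_\sigma$ by
$$ (D_\sigma)_{bb'}=d^{-1}\,\sharp\{\,j:\lfloor j/d\rfloor=b,\ h\sigma(j)\equiv b'\bmod n\,\}. $$
Each of the functions $\lfloor j/d\rfloor$ and $hj\bmod n$ takes every value $d$ times. Hence the $D_\sigma$ are exactly the doubly stochastic matrices with entries in $d^{-1}\Z$.

\begin{lemma}\label{reduce}
Every nonzero eigenvalue of $D_\sigma K$ is an eigenvalue of $\LL_\sigma$. Conversely, every $\lambda\in\Spec(\LL_\sigma)$ with $|\lambda|>1/m$ is an eigenvalue of $D_\sigma K$.
\end{lemma}
\begin{pf}
The operator $\LL_\sigma$ preserves the space of functions which are constant on each $I_j$. It acts there by the transpose of $m^{-1}AP$, where $P$ is the permutation matrix of $\sigma$, and where $A_{ij}=1$ if $j\equiv mi+l\bmod N$ for some $0\leq l<m$ and $A_{ij}=0$ otherwise. On the quotient of $BV$ by this space, $\sum_j\operatorname{var}(\phi|_{I_j})$ is an equivalent norm, in which $\LL_\sigma$ has norm at most $1/m$. So the two assertions hold for $m^{-1}AP$ (cf.\ \cite[\S4]{BHZ}).

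Now $m^{-1}A=XKY$. Here $X_{ib}=1$ if $b\equiv hi\bmod n$, and $Y_{bj}=1/d$ if $\lfloor j/d\rfloor=b$, all other entries being zero. Thus $m^{-1}AP$ has the same nonzero eigenvalues as $YPXK=D_\sigma K$.
\end{pf}

For $2\leq h\leq n-2$ and $n\geq5$, the inradius of $\xi\Pi_n$ satisfies
\begin{equation}\label{inradius}
\tau\cos a\geq 2h^{-1}\cos^2a>1/m .
\end{equation}
Also, an eigenvector of $DK$ with eigenvalue different from $1$ lies in $V_0$.

\medskip
\begin{pf}[Proof that Theorem \ref{matrix} implies Theorem \ref{main}]
Part (i) follows from Lemma \ref{reduce} and \eqref{inradius}. For (ii), the matrix $S^jK$ has the eigenvalue $\omega^j\xi$. If $(Fv)_j=v_{-j}$, then $FK$ has the eigenvalues $\pm\tau$ on the span of $e_1$ and $e_{-1}$. Both $S^j$ and $F$ have the form $D_\sigma$.

By Birkhoff's theorem, any doubly stochastic $D$ is a convex combination of permutation matrices. Rounding the coefficients approximates $D$ by some $D_\sigma$ with error $O(1/d)$. The convergence now follows from the continuity of eigenvalues.
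\end{pf}

The same examples give one inclusion in Theorem \ref{matrix}. Convex combinations of the $S^j$ produce all of $\xi\Pi_n$. Convex combinations of $F$ and the matrix with all entries $1/n$ produce $[-\tau,\tau]$.

On $V_0$ we have $hK_h=-(n-h)S^hK_{n-h}$. Replacing $h$ by $n-h$ therefore multiplies both $\RR(h,n)$ and the set of eigenvalues in question by $-h/(n-h)$, whether $D$ ranges over doubly stochastic matrices or over permutation matrices. {\em Until \S\ref{examples}, we may and do assume that $2\leq h\leq n/2$.}

\subsection{The eigenvalues of $K$}

For $k\neq0$, the eigenvalue of $K$ on $e_k$ has modulus $\tau\kappa_k$, where
$$ \kappa_k=\left|\frac{\sin(kha)\sin a}{\sin(ka)\sin(ha)}\right| . $$

\begin{lemma}\label{mult}
For $2\leq|k|\leq n/2$ we have $\kappa_k<1$, and
$$ t_k:=\frac{a^2}{1-\kappa_k^2}\leq\frac{3}{(h^2-1)(k^2-1)}+3a^2 . $$
\end{lemma}
\begin{pf}
If $|k|h\geq n$, the inequality $\sin y\geq2y/\pi$ on $[0,\pi/2]$ gives $\kappa_k\leq\pi n/(4|k|h)\leq\pi/4$. Hence $t_k\leq3a^2$.

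Suppose that $|k|h<n$. For $|y|<\pi$ we have $\log(\sin y/y)=-\sum_{j\geq1}g_jy^{2j}$, with all $g_j>0$ and $g_1=1/6$. Thus
$$ \log\kappa_k=-\sum_{j\geq1}g_ja^{2j}(k^{2j}-1)(h^{2j}-1). $$
So $\kappa_k^2\leq e^{-z}$ with $z=(k^2-1)(h^2-1)a^2/3$, and it remains to note that $(1-e^{-z})^{-1}\leq1+1/z$.
\end{pf}

Doubly stochastic matrices are contractions, so $DK$ has norm at most $\tau$ on $V_0$. This recovers the bound of \cite{BHZ} and disposes of the real eigenvalues.

\subsection{Non-real eigenvalues}

\begin{definition}
A vector $v=\sum_kc_ke_k$ is {\em normalised} if $\E v=\E v^2=0$, $\|v\|=1$, and $c_1$ is real with $c_1\geq|c_{-1}|$.
\end{definition}

\begin{lemma}\label{plane}
Let $\lambda$ be a non-real eigenvalue of $DK$, with $D$ doubly stochastic. Then there is a normalised $v$ with $DKv=\alpha v+\beta\bar v$, where
$$ \alpha=\langle DKv,v\rangle,\quad \Re\lambda=\Re\alpha,\quad |\lambda|^2=|\alpha|^2-|\beta|^2,\quad|\alpha|+|\beta|\leq\tau . $$
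In particular, $\lambda$ lies on the segment joining $\alpha$ to $\bar\alpha$.
\end{lemma}
\begin{pf}
The real and imaginary parts of an eigenvector span a real invariant plane in $V_0$. Take an orthonormal basis $p,q$ of this plane, and put $v=(p+iq)/\sqrt2$. After conjugating $v$ if necessary and multiplying it by a unimodular constant, $v$ is normalised. In the orthonormal basis $v,\bar v$, the restriction of $DK$ has matrix
$\left(\begin{smallmatrix}\alpha&\bar\beta\\ \beta&\bar\alpha\end{smallmatrix}\right)$.
Now compute its trace, determinant and norm.
\end{pf}

\begin{pf}[Proof of Theorem \ref{coprime}(i)]
By \eqref{inradius} and Lemma \ref{reduce}, it suffices to consider a non-real eigenvalue $\lambda$ of $DK$ with $|\lambda|=\tau$. Then $\beta=0$, $\alpha\in\{\lambda,\bar\lambda\}$ and $\|Kv\|=\tau$. By Lemma \ref{mult}, $v$ lies in the span of $e_{\pm1}$, and being normalised it equals $e_1$. Hence $\alpha=\xi\langle De_1,e_1\rangle$ lies in $\xi\Pi_n$, and must be a vertex.
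\end{pf}

Suppose that Theorem \ref{matrix} fails for $(h,n)$. Then some $\alpha$ as in Lemma \ref{plane} lies outside $\xi\Pi_n$. So, for some odd multiple $\varphi$ of $a$,
\begin{equation}\label{outside}
\Re(e^{-i\varphi}\alpha/\xi)>\cos a .
\end{equation}
Put $u=Kv/\xi$, so that $\alpha/\xi=\langle Du,v\rangle$. By Birkhoff's theorem, there is a permutation $\sigma$ of $\Z/n\Z$ with
\begin{equation}\label{bad}
\Re\Big(e^{-i\varphi}\,\frac1n\sum_ju_{\sigma(j)}\bar v_j\Big)>\cos a .
\end{equation}
We call a normalised vector $v$ {\em exceptional} if \eqref{bad} holds for some such $\varphi$ and $\sigma$. Let $\chi(t)=1-\cos t$, and define $x=x(v)\geq0$ by
$$ \|u\|^2=1-2\chi(a)x . $$
An exceptional vector has $\|u\|>\cos a$, and hence $x<1$.

\section{Eigenvectors which avoid the origin}\label{angles}

In this section, $n$ is large and $v$ is a normalised vector with $x\leq1$. All constants are independent of $h$, $n$ and $v$.

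\subsection{Fourier estimates}

Let $\sum'$ denote summation over $|k|\geq2$, and set
$$ c=c_1,\quad w^2={\sum}'|c_k|^2,\quad s={\sum}'|c_k|,\quad R=\sqrt{1-2w^2},\quad r=R-s . $$
The definition of $x$ gives $\sum'|c_k|^2/t_k=2\chi(a)x/a^2\leq x$. We combine this with Lemma \ref{mult}, the Cauchy--Schwarz inequality and $\sum_{|k|\geq2}(k^2-1)^{-1}=3/2$, to obtain
\begin{equation}\label{ws}
 w^2\leq\Big(\frac1{h^2-1}+3a^2\Big)x,\qquad s^2\leq\Big(\frac9{2(h^2-1)}+3\pi a\Big)x .
\end{equation}
In particular, $R$ is real and $1-R\leq 2w^2\leq x$. Write
$$v=e_1(c+\eta),\qquad u=e_1(c+\tilde\eta).$$
Each Fourier coefficient of $\tilde\eta$ has modulus at most that of the corresponding coefficient of $\eta$.

\begin{lemma}\label{size}
We have $2c|c_{-1}|\leq w^2$, and both $|c_{-1}|$ and $1-c$ are at most $(1-R)/2$. All coordinates of $\eta$ and $\tilde\eta$ have modulus at most $|c_{-1}|+s\leq c-r$. If $r>0$, and $\rho$ denotes either $|u|$ or $|v|$, then $r\leq\rho\leq2$ and
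\begin{equation}\label{rho}
\E(\rho-1)^2\leq1-R,\qquad \E\rho^{-2}\leq1+a^2x+\E\big[(\rho-1)^2(1+\rho^{-1})^2\big].
\end{equation}
\end{lemma}
\begin{pf}
The first inequality follows from $0=\E v^2=2cc_{-1}+\sum'c_kc_{-k}$. The point $(c,|c_{-1}|)$ lies on the arc $X^2+Y^2=1-w^2$, $X\geq Y\geq0$. Along this arc $2XY$ increases with $Y$, and it equals $w^2$ at $((1+R)/2,(1-R)/2)$. This gives the bounds on $c$ and $c_{-1}$, and hence those on the coordinates.

Since $\E\rho\geq c$ and $\E\rho^2\leq1$, we have $\E(\rho-1)^2\leq2-2c\leq 1-R$. Finally, $\rho^{-2}=2-\rho^2+(\rho-1)^2(1+\rho^{-1})^2$ and $\E\rho^2\geq1-a^2x$.
\end{pf}

The next lemma says that averaging hardly changes the product of the coordinates. We use the principal branch of the logarithm.

\begin{lemma}\label{product}
Fix $r_0>0$. If $r\geq r_0$, then $\E\log(c+\tilde\eta)-\E\log(c+\eta)=O(a^2x)$, with a constant depending only on $r_0$.
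\end{lemma}
\begin{pf}
For $0\leq l<h$ we have
$$ \|S^l\eta-\eta\|^2\leq4\sum_{k\neq1}|c_k|^2\min\{1,(k-1)^2h^2a^2\}. $$
For $|k|\geq2$, Lemma \ref{mult} shows that the minimum is at most $15a^2/t_k$. The term with $k=-1$ is $O(h^2a^2w^2)$, which is $O(a^2x)$ by \eqref{ws} because $ha\leq\pi/2$. Hence $\|S^l\eta-\eta\|^2=O(a^2x)$.

Now $\tilde\eta=\sum_{l<h}q_lS^l\eta$ with $q_l=\omega^l/(h\xi)$. Here $\sum q_l=1$ and $\sum|q_l|=1/\tau\leq\pi/2$. So $\|\tilde\eta-\eta\|^2=O(a^2x)$ as well. On the disc $|z-c|\leq c-r_0$, the second derivative of $\log z$ is bounded. Expanding about $c+\eta_j$, the constant and linear terms cancel, and we find
$$ \log(c+\tilde\eta_j)-\sum_lq_l\log(c+\eta_{j+l})=O\Big(|\tilde\eta_j-\eta_j|^2+\sum_l|q_l|\,|\eta_{j+l}-\eta_j|^2\Big). $$
Averaging over $j$ gives the result.
\end{pf}

\subsection{The cost of an exceptional matching}

\begin{lemma}\label{cost}
Fix $r_0>0$. There is a constant $C$ such that, for all large $n$, every exceptional vector with $r\geq r_0$ satisfies
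$$ 1-Cax<(1-x)M,\qquad\mbox{where } M=\max\{\E|u|^{-2},\E|v|^{-2}\}. $$
\end{lemma}
\begin{pf}
Write $e^{-i\varphi}u_{\sigma(j)}\bar v_j=p_je^{i\psi_j}$, with $r_0^2\leq p_j\leq4$ and $|\psi_j|\leq\pi$. Since $\E p\leq\|u\|\leq1-\chi(a)x$, the inequality \eqref{bad} gives
\begin{equation}\label{upper}
\E[p\,\chi(\psi)]<\chi(a)(1-x).
\end{equation}
The product of the numbers $p_je^{i\psi_j}$ does not depend on $\sigma$. As $e^{-in\varphi}=-1$, Lemma \ref{product} shows that $\sum_j\psi_j\equiv\pi+O(na^2x)\pmod{2\pi}$. Therefore
\begin{equation}\label{angle}
\E|\psi|\geq a-O(a^2x).
\end{equation}

Let $G(y)=y\arcsin y+\sqrt{1-y^2}-1=y^2/2+y^4/24+\cdots$. For $0\leq y\leq1/2$, the maximum of $yt-\chi(t)$ on $[0,\pi]$ is $G(y)$, attained at $t=\arcsin y$. Put $H=1/\E p^{-1}$ and $g_j=H/p_j$. The $g_j$ are bounded, so for large $n$ we may take $y=g_j\sin a$. This yields
$$ p_j\chi(\psi_j)\geq H\big(|\psi_j|\sin a-G(g_j\sin a)/g_j\big). $$
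The function $g\mapsto G(g\sin a)/g$ has second derivative $O(a^4)$ on the relevant range. Moreover $\E g=1$, and the variance of $g$ is $O(\E(p-1)^2)$, which is $O(x)$ by \eqref{rho}. Hence
$$\E[G(g\sin a)/g]=G(\sin a)+O(a^4x).$$
Using \eqref{angle} and $a\sin a-G(\sin a)=\chi(a)$, we conclude that
$$ \E[p\,\chi(\psi)]\geq H\chi(a)(1-Cax). $$
Now compare this with \eqref{upper}, and note that $1/H\leq M$ by the Cauchy--Schwarz inequality.
\end{pf}

\subsection{Excluding exceptional vectors}

\begin{proposition}\label{exclude}
There is a constant $x_0>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(i)] If $h\geq3$, there is no exceptional vector.
\item[(ii)] If $h=2$, every exceptional vector has $x\geq x_0$.
\end{enumerate}
\end{proposition}
\begin{pf}
By Lemma \ref{cost}, it suffices in each case to bound $r$ away from zero and to show that $(1-x)M\leq1-0.02x$.

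(i) By \eqref{ws} and convexity, $1-R\leq(1-\sqrt{3/4-6a^2})x\leq0.134x$ for large $n$. Also $s\leq(3/4+O(a))(1+x)/2$. Putting $z=\sqrt{1-x}$, we obtain
\begin{equation}\label{rbound}
r\geq0.116+0.509z^2-O(a)\geq0.115+z^2/2 .
\end{equation}
The cubic $(2.7-z)(0.115+z^2/2)-z$ takes its least value on $[0,1]$ at $z=(2.7-\sqrt{0.6})/3$, and this value exceeds $0.018$. Hence $z(1+1/r)\leq2.7$. By \eqref{rho},
$$ (1-x)M\leq1-x+a^2x+0.134\cdot2.7^2x\leq1-0.02x . $$

(ii) Let $x$ be small. By \eqref{ws} and Lemma \ref{size}, we have $r\geq1/2$, the coordinates of $\eta$ are $O(\sqrt x)$, and $1-c$ and $c_{-1}$ are $O(x)$. Thus $|v|-1=\Re\eta+O(x)$, and \eqref{rho} gives
$$ \E|v|^{-2}\leq1+a^2x+4\E(\Re\eta)^2+O(x^{3/2}). $$
Put $c_k'=c_k$ for $|k|\geq2$, and $c_k'=t_k=0$ for $|k|\leq1$. Reading indices modulo $n$, we have
$$ 4\E(\Re\eta)^2=\sum_k|c'_k+\bar c'_{2-k}|^2+O(x^{3/2})\leq2x\max_k(t_k+t_{2-k})+O(x^{3/2}), $$
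by the Cauchy--Schwarz inequality. By Lemma \ref{mult}, the maximum is at most $1/3+1/15+6a^2$, the worst pair of indices being $\{-2,4\}$. The same estimates apply to $u$. Therefore $M\leq1+(4/5+13a^2+O(\sqrt x))x\leq1+0.9x$, provided that $x<x_0$ for a suitable $x_0$. This gives $(1-x)M\leq 1-0.1x$.
\end{pf}

Theorem \ref{matrix} is now proved for $3\leq h\leq n-3$.

\medskip
\begin{pf}[Proof of Theorem \ref{coprime}(iii)]
Here $\lambda$ is an eigenvalue of $DK$ for a permutation matrix $D$. Take $v$, $\alpha$, $\beta$ from Lemma \ref{plane}, and put $\epsilon=1-|\lambda|/\tau\leq\chi(a)$. Since $\|Kv\|\geq|\alpha|\geq|\lambda|$, we have $x\leq1$ and $a^2x=O(\epsilon)$. Also $|\beta|\leq\tau\epsilon$.

The bound \eqref{rbound} used only that $h\geq3$ and $x\leq1$, so Lemma \ref{product} applies. The numbers $\xi u_j$ are a rearrangement of the numbers $\alpha v_j(1+\beta\bar v_j/(\alpha v_j))$. Taking products gives $(\alpha/\xi)^n=\exp(O(n\epsilon))$. Hence $\alpha=\xi\omega^j(1+O(\epsilon))$ for some $j$. Finally, $(\Im\alpha)^2-(\Im\lambda)^2=|\beta|^2$, so $\lambda$ is within $|\beta|$ of $\alpha$ or $\bar\alpha$.
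\end{pf}

\section{The case $h=2$}\label{doubling}

\subsection{Two inequalities for closed curves}

By a {\em curve} we mean an absolutely continuous map $\gamma:\R/2\pi\Z\to\C$ with $\gamma'\in L^2$. For curves, $\E$ denotes the mean over $\R/2\pi\Z$, and the {\em energy} is $\EE(\gamma)=\E|\gamma'|^2$. The {\em law} of $\gamma$ is the image under $\gamma$ of normalised Lebesgue measure. Its support is the image $\Gamma$ of $\gamma$, which is a compact set of zero area.

\begin{lemma}\label{symm}
Let $\gamma$ be a curve with $\E|\gamma|^2=1$ and $\EE(\gamma)\leq2$. Suppose that $\Gamma$ is invariant under a rotation about $0$ of finite order at least $3$. Then $0\notin\Gamma$, the winding number $\wind(\gamma,0)$ is $\pm1$, and
$$ \EE(\gamma)+\frac1{\E|\gamma|^{-2}}\geq2 . $$
Equality is possible only if $|\gamma|$ is constant.
\end{lemma}
\begin{pf}
Rescale $\gamma$ so that $\rho=|\gamma|$ has maximum $1$, and let $\rho_0$ be its minimum. Where $\rho>0$ we have $|\gamma'|^2=\rho'^2+\rho^2\Theta^2$, with $\Theta=|\Im(\gamma'/\gamma)|$. Let $B$ be the set of $y\in(0,1)$ for which $\{t:\rho(t)>y\}$ has at most two components. Put $b=\sup(B\cup\{0\})$, so that $\rho_0\leq b\leq1$.

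We first record what the symmetry implies. If $y\in B$, the radial projection of $\Gamma\cap\{|z|>y\}$ to the unit circle is nonempty, has at most two components, and is invariant under the rotation. It is therefore the whole circle. Letting $y$ tend to $b$ in $B$, we get
\begin{equation}\label{turn}
\int_{\rho\geq b}\Theta\,dt\geq2\pi\qquad\mbox{if }b>0 .
\end{equation}
If $\rho_0>0$ and $\wind(\gamma,0)\neq\pm1$, then moreover $\int\Theta\,dt\geq4\pi$. Indeed, either the winding number has modulus at least $2$, or the argument of $\gamma$ is a periodic real function whose range has length at least $2\pi$.

Let $\nu(y)$ be the number of solutions of $\rho(t)=y$. Only countably many $y$ are local extreme values of $\rho$. For any other $y$ with $\nu(y)$ finite, $\rho-y$ changes sign at each zero. Thus $\nu(y)\geq6$ for almost all $y\in(b,1)$. For $y\in(\rho_0,b)$ the symmetry gives $\nu(y)\geq3$, so by parity $\nu(y)\geq4$ for almost all such $y$.

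We now choose three parameters, according to two cases.
\begin{itemize}
\item[(a)] If $\rho_0>0$ and $\wind(\gamma,0)=\pm1$, put $\mu=\rho_0$, $\ell_0=0$, $\ell_1=\sqrt{2b^2-\rho_0^2}$.
\item[(b)] Otherwise, put $\mu=0$, $\ell_0=\rho_0$, $\ell_1=\sqrt2\,b$.
\end{itemize}
Let $\ell(y)=\ell_0$ for $y<b$ and $\ell(y)=\ell_1$ for $y\geq b$. Define $A(y)\geq0$ on $[\rho_0,1]$ by
$$ A(y)^2=2(1+b^2-y^2)-\frac{\mu^2+\ell(y)^2}{y^2}. $$
Here and below, a term with zero coefficient is omitted. For $\rho_0\leq y<b$ we have $A(y)\geq1$. For $y\geq b$ we have $A(y)^2=2(1-y^2)(y^2-b^2)/y^2$, so that
$$\int_b^1A(y)\,dy=\frac{\sqrt2\,\pi}4(1-b)^2.$$
The inequalities $\rho'^2\geq2A|\rho'|-A^2$ and $\rho^2\Theta^2\geq2\ell\Theta-\ell^2/\rho^2$ give, almost everywhere,
$$ |\gamma'|^2-2\rho^2-\mu^2\rho^{-2}\geq2A(\rho)|\rho'|+2\ell(\rho)\Theta-2(1+b^2). $$
We integrate this, using Banach's indicatrix formula $\int A(\rho)|\rho'|\,dt=\int A(y)\nu(y)\,dy$. The quantity
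$$J=\pi\big(\E|\gamma'|^2-2\E\rho^2+2\mu-\mu^2\E\rho^{-2}\big)$$
then satisfies
$$ J\geq\Big(\frac3{\sqrt2}-2\Big)\pi(1-b)^2+4(b-\rho_0)-4\pi b+\int\ell(\rho)\Theta\,dt+2\pi\mu . $$
In case (a), by \eqref{turn} and concavity in $\rho_0$, the last two terms add up to at least
$$2\pi\Big(\sqrt{2b^2-\rho_0^2}+\rho_0\Big)\geq2\sqrt2\,\pi(b-\rho_0)+4\pi\rho_0.$$
In case (b), they add up to at least $4\pi\ell_0+2\pi(\ell_1-\ell_0)$, which exceeds the same lower bound by $2\pi(\sqrt2-1)\rho_0$. In both cases, therefore,
$$ J\geq\Big(\frac3{\sqrt2}-2\Big)\pi(1-b)^2+(4+2\sqrt2\,\pi-4\pi)(b-\rho_0), $$
with strict inequality in case (b) if $\rho_0>0$. Both coefficients are positive.

In case (b) it follows that $J>0$, that is, $\E|\gamma'|^2>2\E\rho^2$. This contradicts the hypothesis, so we are in case (a). There $J\geq0$, with equality only if $\rho_0=1$. Since $2\mu-\mu^2\E\rho^{-2}\leq1/\E\rho^{-2}$, the result follows on undoing the rescaling.
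\end{pf}

The second inequality is a variant of Hurwitz's Fourier proof of the isoperimetric inequality. Let $\Omega(\gamma)$ be the set of points about which $\gamma$ has odd winding number, and let $|\Omega(\gamma)|$ be its area.

\begin{lemma}\label{area}
Let $\gamma$ be a curve with $\E\gamma=\E\gamma^2=0$ and $\E|\gamma|^2=1$. If
$$\EE(\gamma)+|\Omega(\gamma)|/\pi\leq2,$$
then the law of $\gamma$ is invariant under rotation through $2\pi/3$.
\end{lemma}
\begin{pf}
Approximate $\gamma$ in the Sobolev norm $H^1$ by closed polygons $\gamma_i$ whose only self-intersections are finitely many transverse double points. The double points cut $\gamma_i$ into arcs. Orient each arc so that $\Omega(\gamma_i)$ lies on its left. Two arcs then enter and two leave each double point, so there is an Euler circuit. Following this circuit at the original speeds gives a curve $\tilde\gamma_i$ with the same law and energy as $\gamma_i$. Its winding number is the indicator function of $\Omega(\gamma_i)$, so it encloses signed area $|\Omega(\gamma_i)|$. This area tends to $|\Omega(\gamma)|$, since $\Gamma$ is compact and has zero area.

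A subsequence of the $\tilde\gamma_i$ converges uniformly, and weakly in $H^1$, to a curve $\tilde\gamma=\sum_kc_ke^{ikt}$. This curve has the same law as $\gamma$, energy at most $\EE(\gamma)$, and signed area $\pi\sum k|c_k|^2=|\Omega(\gamma)|$. After reversing its direction if necessary, we have $|c_1|\geq|c_{-1}|$ and
$$ \sum k^2|c_k|^2\leq2,\qquad\sum(k^2+k-2)|c_k|^2\leq0 . $$
Put $P=\sum_{k\geq2}|c_k|^2$ and $Q=\sum_{k\leq-2}|c_k|^2$. As $c_0=0$, the first inequality gives $P+Q\leq1/3$, and so $|c_1|^2\geq1/3$. From $\E\tilde\gamma^2=0$ we get $|c_1c_{-1}|^2\leq PQ$, whence $|c_{-1}|^2\leq P$. The second inequality now gives
$$ 0\geq-2|c_{-1}|^2+4P+4\sum_{k\leq-3}|c_k|^2\geq2P+4\sum_{k\leq-3}|c_k|^2 . $$
Thus $\tilde\gamma=c_1e^{it}+c_{-2}e^{-2it}$, and $\tilde\gamma(t+2\pi/3)=e^{2\pi i/3}\tilde\gamma(t)$.
\end{pf}

\subsection{Passage to a limiting curve}

Suppose that Theorem \ref{matrix} fails with $h=2$ for infinitely many $n$, which are necessarily odd. For each of them, take $D$, $v$, $\alpha$, $\beta$, $\varphi$ and $\sigma$ as in Lemma \ref{plane}, \eqref{outside} and \eqref{bad}. By Proposition \ref{exclude}, we may assume that $x_0\leq x<1$. We pass to subsequences without changing notation.

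Now $\xi=e^{ia}\cos a$, and $(Kv)_j=(v_j+v_{j+1})/2$. Put
$$ \phi=\varphi+a\in2a\Z,\qquad\delta_j=(Kv)_{\sigma(j)}-e^{i\phi}v_j . $$
We have $\|Kv\|^2=1-(1+x)a^2+O(a^4)$. The parallelogram law and \eqref{bad} give
\begin{equation}\label{small}
\begin{aligned}
\|Sv-v\|^2&=4(1-\|Kv\|^2)=4(1+x)a^2+O(a^4),\\
\|\delta\|^2&<1+\|Kv\|^2-2\cos^2a=(1-x)a^2+O(a^4).
\end{aligned}
\end{equation}
In particular, $\sum_j|v_{j+1}-v_j|^2$ and $\sum_j|\delta_j|^2$ tend to $0$.

The piecewise linear curve taking the value $v_j$ at time $2aj$ has energy $1+x+O(a^2)$. We may therefore assume that $x\to x_*\in[x_0,1]$, and that these curves converge uniformly, and weakly in $H^1$, to a curve $\gamma$. With $W=\sqrt{1-x_*}$, we have
\begin{equation}\label{limit}
\E\gamma=\E\gamma^2=0,\quad\E|\gamma|^2=1,\quad\EE(\gamma)\leq2-W^2,\quad\limsup\|\delta\|/a\leq W<1 .
\end{equation}
We may also assume that $e^{i\phi}=1$ either for all $n$ or for none.

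\begin{lemma}\label{flux}
Let $z\notin\Gamma$, and suppose that $z=0$ or that $e^{i\phi}=1$ for all $n$. Then
$$ \frac1\pi\sum_j\Im\frac{\delta_j}{e^{i\phi}v_j-z}\equiv\wind(\gamma,z)+o(1)\pmod2 . $$
\end{lemma}
\begin{pf}
Since $e^{in\phi}=1$, under either hypothesis we have
$$ \prod_j\Big(1+\frac{\delta_j}{e^{i\phi}v_j-z}\Big)=\prod_j\frac{(Kv)_j-z}{v_j-z}=\prod_j\Big(1+\frac{v_{j+1}-v_j}{2(v_j-z)}\Big). $$
Take arguments, discarding quadratic terms by \eqref{small}. On the right we obtain
$$\frac12\sum_j\arg\frac{v_{j+1}-z}{v_j-z}+o(1)=\pi\wind(\gamma,z)+o(1),$$
and on the left we obtain the sum in the statement.
\end{pf}

\begin{proposition}\label{rotation}
The law of $\gamma$ is invariant under a rotation about $0$ of finite order at least $3$.
\end{proposition}
\begin{pf}
For any smooth function $\Phi$ on the plane, Taylor expansion about the midpoints $(Kv)_j$ gives
\begin{equation}\label{mid}
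\E\Phi(Kv)=\E\Phi(v)+O(a^2).
\end{equation}

{\em Case 1: $e^{i\phi}\neq1$.} By \eqref{outside}, we may write $\alpha=|\alpha|e^{i\theta}$ with $|\theta-\phi|<\pi/2$ and $|\alpha|\cos(\theta-\phi)>\cos^2a$. Since $|\alpha|\leq\|Kv\|\leq(1-\chi(a)x_0)\cos a$, it follows that
$$|\theta-\phi|\leq(\sqrt{1-x_0}+o(1))a.$$
As $n$ is odd, the distance from $\phi$ to $\pi\Z$ is at least $a$. So the distance from $\theta$ to $\pi\Z$ is at least a fixed positive multiple of $a$.

Both $1-|\alpha|$ and $|\beta|$ are $O(a^2)$. Thus the vector $y=DKv$ equals $e^{i\theta}v+O(a^2)$, uniformly in the coordinates. Also
$$ \frac1n\sum_{j,l}D_{jl}|(Kv)_l-y_j|^2=\|Kv\|^2-\|y\|^2=O(a^2). $$
Since $D$ is doubly stochastic, expanding $\Phi((Kv)_l)$ about $y_j$ gives $\E\Phi(Kv)=\E\Phi(y)+O(a^2)$. Taking $\Phi(z)=z^p\bar z^q$ and using \eqref{mid}, we get
$$ (e^{i(p-q)\theta}-1)\,\E(v^p\bar v^q)=O(a^2). $$
The integers $l$ for which $e^{il\theta}=1+O(a^2)$ along our sequence form a subgroup $L\Z$ of $\Z$, with $L\geq0$. This subgroup contains neither $1$ nor $2$, so $L=0$ or $L\geq3$. We have shown that $\E(\gamma^p\bar\gamma^q)=0$ unless $p-q\in L\Z$. A compactly supported measure is determined by its moments. Hence the law of $\gamma$ is invariant under rotation through $2\pi/L$, or under all rotations if $L=0$.

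{\em Case 2: $e^{i\phi}=1$.} Consider the complex measure which has a mass $\delta_j/\pi$ at $v_j$ for each $j$. Its total variation is at most $\|\delta\|/a$. So we may assume that these measures converge weakly to a measure $\mu$, supported on $\Gamma$, of total variation at most $W$.

The points $v_j+\delta_j$ are a rearrangement of the points $(Kv)_j$. By \eqref{mid} and \eqref{small}, for real smooth $\Phi$ we therefore have $\sum_j\nabla\Phi(v_j)\cdot\delta_j\to0$, where $\C$ is identified with $\R^2$. Thus $\operatorname{div}\mu=0$ in the sense of distributions.

Let $T(z)=\int(\zeta-z)^{-1}d\mu(\zeta)$, so that $\partial_{\bar z}T=-\pi\mu$. Then $\Delta\Re T=-2\pi\operatorname{div}\mu=0$. Since $T$ vanishes at infinity, $T=iU$ almost everywhere, with $U$ real. By Lemma \ref{flux}, $U(z)$ is an integer congruent to $\wind(\gamma,z)$ modulo $2$, for almost all $z$. In particular, $U$ has compact support and $|U|\geq1$ almost everywhere on $\Omega(\gamma)$. Moreover $|\nabla U|=2|\partial_{\bar z}U|=2\pi|\mu|$ as measures.

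The sharp Sobolev inequality \cite{FF} states that $4\pi\int U^2\leq(\int|\nabla U|)^2$ for every compactly supported function $U$ of bounded variation on $\R^2$. Hence $|\Omega(\gamma)|\leq\pi W^2$. By \eqref{limit}, Lemma \ref{area} applies and gives the result.
\end{pf}

\begin{pf}[Completion of the proof of Theorem \ref{matrix}]
By Proposition \ref{rotation} and Lemma \ref{symm}, the curve $\gamma$ avoids $0$ and $\wind(\gamma,0)=\pm1$. Lemma \ref{flux} with $z=0$, together with the Cauchy--Schwarz inequality, gives
$$ 1-o(1)\leq a^{-1}\|\delta\|\,(\E|v|^{-2})^{1/2}. $$
In the limit, $1/\E|\gamma|^{-2}\leq W^2$. By \eqref{limit}, equality must hold in Lemma \ref{symm}. Then $|\gamma|=1$ identically, so $W\geq1$. This contradicts \eqref{limit}.
\end{pf}

\section{Further examples}\label{examples}

\subsection{The excluded values of $h$}

\begin{pf}[Proof of Theorem \ref{coprime}(ii)]
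Let $m=N-1\geq3$. Then $\tau=1/m$, and $K=-m^{-1}S^{-1}$ on $V_0$. Choose $\sigma$ so that $D_\sigma S^{-1}$ is the matrix of an $(N-1)$-cycle with one fixed point. By Lemma \ref{reduce}, $\tau_\sigma=1/m$ and
$$\lambda=-m^{-1}e^{2\pi i/(N-1)}$$
is an eigenvalue of $\LL_\sigma$. Thus $\lambda\in\Lambda_\sigma$. The points \eqref{points} are here the $-\omega^j/m$ together with a real number. So $\lambda$ has modulus $\tau$ but is not one of them, and it lies outside their convex hull.
\end{pf}

This failure is a degenerate one, since $\tau$ coincides with the essential spectral radius. More generally, when $h=1$ or $h=n-1$, the restriction of $K$ to $V_0$ is a scalar multiple of a permutation. The question answered by Theorem \ref{matrix} is then equivalent to the Perfect--Mirsky problem, and the same $(n-1)$-cycle shows that the conclusion is false for $n\geq4$. Hence the range $2\leq h\leq n-2$ cannot be enlarged.

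\subsection{Eigenvalues on the edges}

Let $d\geq2$, and choose $\sigma$ with $D_\sigma=(1-1/d)I+S/d$. Then $\xi(1+(\omega-1)/d)$ is an eigenvalue of $\LL_\sigma$ in the interior of an edge of $\xi\Pi_n$. For fixed $d$ and large $n$, its distance from the nearest vertex is of order $\tau/n$, while its modulus differs from $\tau$ by $O(\tau/n^2)$. So Theorem \ref{coprime}(iii) has no analogue for $d\geq2$.

\end{document}
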